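# The exact depth threshold for Besov embeddings of neural network approximation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gribonval, Kutyniok, Nielsen and Voigtlaender introduced approximation spaces of networks with activation $t_+^r$ and compared them with Besov spaces. We determine how these embeddings depend on the depth $L$. In every dimension $d$, for $L\ge3$ and $p<\infty$, networks with $n$ weights approximate functions of Besov smoothness $s$ in $L_p$ at the rate $n^{-s/d}$ if
$$s/d<\lfloor L/2\rfloor\,(r^{L-1}+1),$$
and they do not if the inequality is reversed. This includes the critical Sobolev line, and for the ReLU it also holds in the uniform norm. We find the corresponding threshold for the rate $n^{-2s/d}$ with $n$ neurons. We also prove a sharp inverse theorem in every dimension.

## 1. Introduction

### 1.1 Setting

Let $\Omega=(0,1)^d$, $Q=[0,1]^d$, $r\in\mathbb N$ and $\varrho(t)=t_+^r$. As in [GKNV], a network of depth $L$ has $L$ affine maps and $L-1$ hidden layers. Each hidden neuron applies $\varrho$ or the identity. The *cost* of a network is either its number of nonzero matrix entries (the *weight model*) or its number of hidden neurons (the *neuron model*). Identity neurons can be removed at the price of a constant factor.

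Fix $L\ge2$ and $0<p\le\infty$. For real $n\ge1$, let $\Sigma_n$ be the set of functions computed with depth at most $L$ and cost at most $n$. For $n<1$ let $\Sigma_n=\{0\}$. Put
$$E_n(f)=\inf_{g\in\Sigma_n}\|f-g\|_{L_p(\Omega)},\qquad \|f\|_{\mathcal A^\alpha_q}=\|f\|_p+\big\|(2^{k\alpha}E_{2^k}(f))_{k\ge0}\big\|_{\ell_q}.$$
In the two models, $\mathcal A^\alpha_q$ is the space $W^\alpha_q(X_p,\varrho_r,L)$, respectively $N^\alpha_q(X_p,\varrho_r,L)$, of [GKNV].

For $s>0$ and $0<\sigma,\tau\le\infty$, the Besov space $B^s_{\sigma,\tau}$ on $\Omega$ has the quasi-norm
$$\|f\|_\sigma+\big\|(2^{ks}\omega_\kappa(f,2^{-k})_\sigma)_{k\ge0}\big\|_{\ell_\tau}.$$
Here $\omega_\kappa$ is the modulus of smoothness of order $\kappa$. All integers $\kappa>s$ give equivalent quasi-norms [DP, DS].

Throughout,
$$D=r^{L-1},\qquad \nu=\begin{cases}\lfloor L/2\rfloor&\text{in the weight model},\\ L-1&\text{in the neuron model},\end{cases}\qquad \gamma=\gamma_L=\nu(D+1).$$
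Constants may depend on $d,r,L$, the indices of the spaces, and fixed auxiliary functions.

### 1.2 Previous results

**Direct estimates.** Theorem 5.5 of [GKNV] gives, for $L\ge\min(d+1,3)$,
$$B^{\alpha d}_{p,q}\hookrightarrow\mathcal A^\alpha_q\qquad\text{if}\quad\alpha<\frac{r_0+\min(1,1/p)}{d}.$$
Here $r_0=r$ if $d=1$, or if $r\ge2$ and $L\ge2+2\lceil\log_2d\rceil$. Otherwise $r_0=0$. For the ReLU, their Theorem 4.17 excludes $\alpha>2\nu$. The strongest other results known to me are as follows.

- Petersen and Voigtlaender [PV] obtain the rate $n^{-s/d}$ in weights for $C^s$ functions and $p<\infty$, using ReLU depth $O((1+s/d)\log(2+s))$. Their lower bound on the depth has order $s/d$.
- Ali and Nouy [AN], following Suzuki [Su], treat arbitrary Besov smoothness and reach the critical line. For $r\ge2$ their depth grows logarithmically with the smoothness and the dimension. For the ReLU they lose a logarithm in the rate, and their depth grows with $n$.
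- He, Mao and Xu [HMX] show that networks of depth $L$ reproduce polynomials of degree $D$ and shallow networks with activation $t_+^D$.
- Yang [Yg], following [LSYZ, Si], proves the ReLU rates $n^{-s/d}$ in weights and $n^{-2s/d}$ in neurons. This holds for Banach indices strictly above the critical line, at a sufficiently large fixed depth. Nagler [Na] gains the optimal logarithmic factor on Hölder balls, again at a sufficiently large depth.

Yang asks for the least number of hidden layers that gives the rate $n^{-2s/d}$. He records the lower bound $s/d$. He also records the upper bound $108s^2+2d$ from [LSYZ], which holds for $C^s$ with a logarithmic loss.

**Inverse estimates.** Theorem 5.13 of [GKNV] gives $\mathcal A^{\nu s}_\sigma\hookrightarrow B^s_{\sigma,\sigma}$ for $1/\sigma=s+1/p$ and $p<\infty$, but only when $d=1$. For general $d$, their Theorem 5.7 gives the necessary condition $\alpha\ge\nu\min(s,2)$ for $\mathcal A^\alpha_q\hookrightarrow B^s_{\sigma,\tau}$.

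### 1.3 New results

**Theorem 1 (direct embeddings).** Let $d\ge1$, $L\ge3$, $\alpha>0$ and $0<\sigma,q\le\infty$. If $p=\infty$, assume $r=1$, and in the neuron model assume also $L\ge4$. In both models:

- **(a)** If $\alpha<\gamma$ and $1/\sigma<\alpha+1/p$, then $B^{\alpha d}_{\sigma,q}\hookrightarrow\mathcal A^\alpha_q$.
- **(b)** If $\alpha<\gamma$, $p<\infty$ and $1/\sigma=\alpha+1/p$, then $B^{\alpha d}_{\sigma,\sigma}\hookrightarrow\mathcal A^\alpha_\sigma$.
- **(c)** If $\alpha>\gamma$ and $1/\sigma<\alpha+1/p$, then $B^{\alpha d}_{\sigma,q}\hookrightarrow\mathcal A^\gamma_\infty$.

In the excluded cases with $p=\infty$, (a) and (c) hold with $\gamma_{L-1}$ in place of $\gamma$. Conversely:

- **(d)** For all $p$, $r$ and $L\ge2$, we have $E_n(x_1^{D+1})\asymp n^{-\gamma}$. Hence $\mathcal A^\alpha_q$ contains no Besov space if $\alpha>\gamma$, or if $\alpha=\gamma$ and $q<\infty$.
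- **(e)** If $L=2$ and $d\ge2$, the embedding in (b) fails for every $\alpha>0$.

Thus, for $d\ge2$ and $p<\infty$, the critical embedding in (b) holds **if and only if** $L\ge3$ and $\alpha<\gamma$.

**Theorem 2 (the doubled rate).** Consider the neuron model with $d\ge2$ and $\sigma\ge p$. Assume either that $p<\infty$ and $L\ge4$, or that $p=\infty$, $r=1$ and $L\ge5$. Then
$$B^{\alpha d/2}_{\sigma,q}\hookrightarrow\mathcal A^\alpha_q\quad\text{if }\alpha<\gamma,\qquad B^{\alpha d/2}_{\sigma,q}\hookrightarrow\mathcal A^\gamma_\infty\quad\text{if }\alpha>\gamma.$$

**Corollary 3 (exact exponents).** Let $e_n$ be the supremum of $E_n(f)$ over the unit ball of $B^s_{\sigma,q}$, where $1/\sigma<s/d+1/p$.

- In the weight model, under the hypotheses of Theorem 1, $e_n=n^{-\min(s/d,\,\gamma)+o(1)}$.
- Under the hypotheses of Theorem 2, $e_n=n^{-\min(2s/d,\,\gamma)+o(1)}$.

For the ReLU and every $0<p\le\infty$, the two theorems give the following minimal depths.

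- If $s>2d$ and $s/(2d)\notin\mathbb N$, the least depth that gives the rate $n^{-s/d}$ in weights is exactly $2\lceil s/(2d)\rceil$.
- If $d\ge2$, $\sigma\ge p$, $s>3d$ and $s/d\notin\mathbb N$, the least number of hidden layers that gives the rate $n^{-2s/d}$ with width $n$ is exactly $\lceil s/d\rceil$. This answers Yang's question for fixed-depth networks in this range.

**Theorem 4 (inverse embeddings).** Let $d\ge1$, $L\ge2$, $\alpha,s>0$ and $0<p,q,\sigma,\tau\le\infty$. In the borderline case $1/\sigma=s+1/p$, assume $p<\infty$ and $\tau=\sigma$. In both models, $\mathcal A^\alpha_q\hookrightarrow B^s_{\sigma,\tau}$ if and only if
$$\frac1\sigma\ge s+\frac1p\qquad\text{and}\qquad\big(\alpha>\nu s,\ \text{ or }\ \alpha=\nu s\text{ and }q\le\tau\big).$$

**What is not settled.** I do not decide the endpoint $\alpha=\gamma$, $q=\infty$, or the cases excluded in the statements. In particular, a gap of one layer remains in Theorem 1 for $p=\infty$ and $r\ge2$. As in [GKNV], the size of the weights is unrestricted.

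### 1.4 Tools

We use four published results.

**(T1) Number of pieces** [GKNV, Lemma 5.19]. On every line parallel to a coordinate axis, a function in $\Sigma_n$, $n\ge1$, is piecewise polynomial of degree at most $D$ with at most $Cn^\nu$ pieces.

**(T2) B-spline expansions** [DP, §5]. Let $\phi$ be a tensor-product cardinal B-spline of coordinate degree greater than $s$. Every $f\in B^s_{\sigma,q}$ has an expansion in $L_\sigma(\Omega)$,
$$f=\sum_{k\ge0}f_k,\qquad f_k(x)=\sum_{j\in\mathbb Z^d,\ |j|\le C2^k}a_{k,j}\,\phi(2^kx-j),$$
such that $b_k=2^{k(s-d/\sigma)}\|a_k\|_{\ell_\sigma}$ satisfies $\|b\|_{\ell_q}\lesssim\|f\|_{B^s_{\sigma,q}}$. This bound implies absolute convergence almost everywhere.

**(T3) Petrushev's inverse theorem** [Pe], [DL, Ch. 12, §8]. Let $p<\infty$ and $1/\sigma=s+1/p$. Let $\delta_N(u)$ be the $L_p(0,1)$-distance from $u$ to the piecewise polynomials of degree at most $D$ with $N$ pieces. Then
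$$\|u\|_{B^s_{\sigma,\sigma}(0,1)}^\sigma\lesssim\|u\|_p^\sigma+\sum_{k\ge0}\big(2^{ks}\delta_{2^k}(u)\big)^\sigma.$$
This is usually stated for $s<D+1$. It holds for all $s>0$, because raising the degree decreases $\delta_N$.

**(T4) VC dimension** [BMM]. An architecture of bounded depth with $N\ge2$ parameters and a fixed piecewise polynomial activation has VC dimension $O(N\log N)$.

Several ideas also come from earlier work. Lemma 5 extends the self-similarity behind Yarotsky's approximation of $t^2$ [Ya] to all powers and all spline degrees. Cut-offs by large weights appear in [PV]. Giving different B-splines different accuracies appears in [DHP]. Storing $N^2$ numbers between two layers of width $N$ is a standard device; see [SYZ]. The main work here is to perform all these operations without losing a layer or a polynomial degree.

## 2. Polynomials at the rate $m^{-\gamma}$

Let $m\ge1$ be an integer. All $O(\cdot)$ bounds are uniform in $m$.

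In the neuron model, call every hidden layer *wide*. In the weight model, call hidden layer $\ell$ *wide* if $\ell\equiv L-1\pmod 2$, and *narrow* otherwise. In both models there are exactly $\nu$ wide layers, and the last hidden layer is wide.

A *standard network* has depth $L$ and uses only the activation $\varrho$. It has $O(m)$ neurons in each wide layer and $O(1)$ in each narrow layer. Its cost is $O(m)$ in both models, because in the weight model no two wide layers are adjacent. A linear combination of $O(1)$ standard networks is standard.

An *$m$-spline* is a continuous piecewise polynomial on $\mathbb R$ with $O(m)$ pieces. An *$\ell$-chain* is a composition of $\ell$ piecewise linear $m$-splines. The identity is allowed as a factor, and it is the only $0$-chain.

We use the polarization identity
$$y_1\cdots y_J=\frac{J^J}{2^JJ!}\sum_{\epsilon\in\{\pm1\}^J}\epsilon_1\cdots\epsilon_J\Big(\frac{\epsilon_1y_1+\dots+\epsilon_Jy_J}{J}\Big)^J.\tag{2.1}$$

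**Lemma 5.** Fix an integer $J>D$. There are an $m$-spline $S$ of degree at most $D$, a bounded number of piecewise linear $m$-splines $v_i$ with $|v_i|\le1$, and numbers $c_i=O(1)$, such that
$$t^J=S(t)+m^{-(D+1)}\sum_ic_i\,v_i(t)^J\qquad(|t|\le1).$$

*Proof.* Divide $[-1,1]$ into $m$ equal cells, with nodal hat functions $\lambda_0,\dots,\lambda_m$. On each cell let $S$ interpolate $t^J$ at $D+1$ equally spaced points, including both endpoints.

On each cell the remainder $t^J-S$ has degree at most $J$, is $O(m^{-D-1})$, and vanishes at the endpoints. Expanding it in the Bernstein basis of the cell gives
$$t^J-S=C_0m^{-D-1}\sum_{l=1}^{J-1}\sum_{i=0}^{m-1}b_{il}\,\lambda_i^l\lambda_{i+1}^{J-l},\qquad|b_{il}|\le1.$$

Fix $l$ and a residue class modulo 3. Summing over the indices $0\le i<m$ in that class, put
$$z=\sum b_{il}\lambda_i,\qquad u=\sum\lambda_i,\qquad w=\sum\lambda_{i+1}.$$
For distinct $i,i'$ in the class, $\lambda_i+\lambda_{i+1}$ and $\lambda_{i'}+\lambda_{i'+1}$ are never both nonzero. Hence
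$$\sum b_{il}\lambda_i^l\lambda_{i+1}^{J-l}=z\,u^{l-1}w^{J-l}.$$
This is a product of $J$ piecewise linear functions on the grid, each bounded by 1. Apply (2.1) to each of these $3(J-1)$ products. Extend all functions by constants outside $[-1,1]$. ∎

Since $|v_i|\le1$, the lemma can be applied again to each $v_i(t)^J$. For every fixed $\ell\ge1$, induction gives
$$t^J=\sum_iS_i(W_i(t))+m^{-\ell(D+1)}\sum_ic_iV_i(t)^J\qquad(|t|\le1).\tag{2.2}$$
Both sums have $O(1)$ terms, and $c_i=O(1)$. The $S_i$ are $m$-splines of degree at most $D$, the $W_i$ are $(\ell-1)$-chains, and the $V_i$ are $\ell$-chains with $|V_i|\le1$.

**Lemma 6.** Let $S$ be an $m$-spline of degree at most $D$, and let $W$ be a $(\nu-1)$-chain. Then $S\circ W$ is a locally uniform limit of standard networks.

*Proof.* Let $e\ge1$ and $1\le j\le re$. We first show that $u_+^j$ is a locally uniform limit of linear combinations of at most $2^r$ functions $\varrho(P(u))$ with $\deg P\le e$.

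If $j<r$, use difference quotients of order $r-j$ of $\varrho\in C^{r-1}$.

If $j\ge r$, write $j=j_1+\dots+j_r$ with $1\le j_i\le e$. For $I\subset\{1,\dots,r\}$ put
$$P_I(u)=u+\epsilon\sum_{i\in I}u^{j_i}.$$
The $r$-th mixed difference of $y^r$ is $r!$ times the product of the steps. Therefore
$$\sum_I(-1)^{r-|I|}P_I(u)^r=r!\,\epsilon^ru^j.$$
On a given bounded interval and for small $\epsilon>0$, every $P_I(u)$ has the sign of $u$. On that interval we thus have
$$\sum_I(-1)^{r-|I|}\varrho(P_I(u))=r!\,\epsilon^ru_+^j,$$
which proves the claim.

Write $M_e(t)=(t,t^2,\dots,t^e)$. A continuous piecewise polynomial of degree at most $re$ with $N$ pieces is a constant plus a combination of $O(N)$ functions $(\pm(t-c))_+^j$ with $1\le j\le re$. By the claim, one hidden layer of $O(N)$ neurons with input $M_e(t)$ approximates it locally uniformly. In particular, if $v$ is continuous and piecewise linear with $N$ pieces, such a layer approximates $M_{re}(v(t))$.

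Now write $W=v_{L-2}\circ\dots\circ v_1$, where $v_\ell$ is the identity if layer $\ell$ is narrow. This is possible because $\nu-1$ of the first $L-2$ hidden layers are wide. Put $u_0=t$ and $u_\ell=v_\ell(u_{\ell-1})$.

For $\ell\le L-2$, hidden layer $\ell$ passes from $M_{r^{\ell-1}}(u_{\ell-1})$ to $M_{r^\ell}(u_\ell)$. The last hidden layer passes from $M_{r^{L-2}}(u_{L-2})$ to $S(u_{L-2})$. Consecutive affine maps are merged. On a given compact set, choose the approximating layers from last to first. Each layer already chosen is continuous, so the total error can be made arbitrarily small. ∎

**Proposition 7.** Let $P$ be a polynomial on $\mathbb R^d$. For every $m$:

1. There is a standard network $g$ with $|P-g|\le Cm^{-\gamma}$ on $Q$.
2. If $r=1$ and $L\ge4$, then on $Q$
$$P=\eta\Big(y+\sum_ic_iV_i^J\Big),\qquad\eta=Cm^{-2(\nu-1)},\quad\sum_i|c_i|\le1,\quad|V_i|\le1.$$
Here $J$ is fixed and the sum has $O(1)$ terms. The functions $y$ and $V_i$ are affine functions of hidden layer $L-2$ of a standard network.

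In both parts, the first-layer neurons have the form $\varrho(\lambda\,w\cdot x+b)$. Here $\lambda,b\in\mathbb R$, and $w$ lies in a finite set $\mathcal W\subset\mathbb Z^d$ independent of $m$.

*Proof.* Fix $J>\max(D,\deg P)$. Apply (2.1) to each monomial, padded with factors equal to 1. This writes $P$ as a finite linear combination of $J$-th powers of affine forms $(w\cdot x+b)/J$. These forms have $w\in\mathbb Z^d$ and map $Q$ into $[-1,1]$.

For part 1, use (2.2) with $\ell=\nu$. Discard the second sum, which is $O(m^{-\gamma})$, and apply Lemma 6 to the first.

For part 2, use (2.2) with $\ell=\nu-1\ge1$. Since $D=1$, both $S_i\circ W_i$ and $V_i$ are $(\nu-1)$-chains. The first $L-2$ hidden ReLU layers compute such chains exactly. ∎

## 3. Localization without extra layers

Add a constant neuron to each hidden layer of a standard network. This removes all biases after the first layer, so that the layer outputs satisfy
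$$y^{\ell+1}=\varrho(T_{\ell+1}y^\ell),\qquad g=T_Ly^{L-1},\tag{3.1}$$
with *linear* maps $T_\ell$.

For $p<\infty$ this form will make localization easy. The uniform norm needs the following lemma, in which a single layer both localizes and improves the accuracy.

**Lemma 8.** Let $X$ be a closed cube. Let $\pi\ge0$ be continuous on $X$, with zero set $U$, and let $U'$ be a neighbourhood of $U$ in $X$. Let $y,V_1,\dots,V_I$ be continuous on $X$, and put
$$F=y+\sum_ic_iV_i^J,\qquad\text{where }\sum_i|c_i|\le1.$$
Assume that $|V_i|\le1$ and $F\ge0$ on $U$, and that $F=0$ on $\partial U$.

For suitable $K,K'>0$, put $z=y-K\pi$ and $\chi=(1-K'\pi)_+$. Then there is a ReLU network $\Phi$ with one hidden layer of $O(m)$ neurons such that
$$|\Phi(z,\chi,V_1,\dots,V_I)-\mathbf 1_UF|\le Cm^{-2}\,\mathbf 1_{U'}\quad\text{on }X.$$
The implied constants depend only on $I$ and $J$.

*Proof.* We have $y\ge-1$ on $U$ and $|y|\le1$ on $\partial U$. The compact set $\{y\ge2\}\setminus\operatorname{int}U$ is therefore disjoint from $U$. So we can fix $K$ such that $z\le2$ on $X\setminus U$.

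Next take $K'$ so large that the set $\{\chi>0\}\setminus U$ lies in $U'$, and that on this set
$$|z|\le2,\qquad|V_i|\le2,\qquad\Big|z+\sum c_iV_i^J\Big|\le m^{-2}.$$
This is possible by continuity, because the set shrinks towards $\partial U$. Then $\chi\cdot(z+\sum c_iV_i^J)$ differs from $\mathbf 1_UF$ by at most $m^{-2}\mathbf 1_{U'}$.

For $k\ge1$, apply Lagrange's formula for the derivative at 0 to the polynomial $t\mapsto(v+t\chi)^{k+1}/(k+1)$. It gives constants $\zeta_l$ with
$$\chi v^k=\sum_{l=0}^{k+1}\zeta_l(v+l\chi)^{k+1},\qquad\sum_l\zeta_l=0.$$
Replace the power $t^{k+1}$ by its piecewise linear interpolant on $m$ equal cells of $[-k-3,k+3]$, extended by constants. We obtain a network $\Pi_k(v,\chi)$ with one hidden layer of $O(m)$ neurons, satisfying
$$|\Pi_k(v,\chi)-\chi v^k|\le Cm^{-2}\quad(|v|\le2,\ 0\le\chi\le1),\qquad\Pi_k(v,0)=0\quad(v\in\mathbb R).$$

The function $e(z)=z-\Pi_1(z,1)$ is a piecewise linear $m$-spline, and $|e(2)|\le Cm^{-2}$. Define
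$$\Phi=\big[e(\max(z,2))-e(2)\big]+\Pi_1(z,\chi)+\sum_ic_i\Pi_J(V_i,\chi).$$
The bracket is a piecewise linear $m$-spline in $z$, so $\Phi$ has the required form. Every point of $X$ falls into one of three cases.

- If $\chi=0$, then $z\le2$, and so $\Phi=0$.
- If $\chi>0$ and $z\le2$, then $|z|,|V_i|\le2$. The bracket vanishes and every product has error $O(m^{-2})$.
- If $z>2$, the point lies in $U$, so $\chi=1$ and $|V_i|\le1$. The bracket plus $\Pi_1(z,1)$ equals $z-e(2)$.

The required estimate holds in each case. ∎

Call $\psi=\mathbf 1_QP$ a *bubble* if $P$ is a polynomial with $P\ge0$ on $Q$ and $P=0$ on $\partial Q$.

**Proposition 9.** Assume the hypotheses of Theorem 1. Let $\psi$ be a bubble and $Q^*=[-1,2]^d$. For every $m\ge1$ and every closed cube $X\supset Q^*$, there is $\psi_m$ in the $L_p(X)$-closure of $\Sigma_{Cm}$ with
$$|\psi-\psi_m|\le Cm^{-\gamma}\mathbf 1_{Q^*}\quad\text{on }X.$$
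The constant does not depend on $m$ or $X$. In the excluded cases with $p=\infty$, the same holds with $\gamma_{L-1}$.

*Proof.* The function
$$\pi(x)=\sum_{i=1}^d\big(\varrho(-x_i)+\varrho(x_i-1)\big)$$
uses $2d$ first-layer neurons and has zero set $Q$.

*The case $p<\infty$.* Take $g$ from Proposition 7(1), in the form (3.1). Since $L\ge3$, there is a second hidden layer. Replace it by $\varrho(T_2y^1-K\pi)$, subtracting $K\pi$ from each component. The cost remains $O(m)$. As $K\to\infty$, this layer converges pointwise and boundedly on $X$ to $\mathbf 1_Qy^2$. The output therefore converges in $L_p(X)$ to $\psi_m=\mathbf 1_Qg$.

*The case $p=\infty$, $r=1$, $L\ge4$.* Apply Lemma 8 to the representation in Proposition 7(2), with $U=Q$ and $U'=Q^*$. Compute $\pi$ and $\chi$ in hidden layer 2, and carry them to layer $L-2$ by identity neurons. Use $\eta\Phi$ for the last hidden layer and the output. In the weight model layer $L-2$ is narrow, so the cost is $O(m)$ in both models. The error is at most $C\eta m^{-2}\mathbf 1_{Q^*}$, and $\eta m^{-2}\asymp m^{-\gamma}$.

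*The remaining cases with $p=\infty$.* Take $g$ from Proposition 7(1) at depth $L-1$, and put
$$\psi_m=(g-K\pi)_+-(-g-K\pi)_+.$$
This equals $g$ on $Q$, and $|\psi_m|\le|g|$ everywhere. For large $K$ it vanishes on $X$ outside any prescribed neighbourhood of $Q$. Since $|g|\le Cm^{-\gamma_{L-1}}$ on $\partial Q$, the estimate follows with $\gamma_{L-1}$. Each of the two positive parts is a locally uniform limit of combinations of $O(1)$ $\varrho$-neurons, so the depth is $L$.

This last construction also covers the ReLU weight model with $L=3$, because there $\gamma_2=\gamma_3=2$. ∎

**From bubbles to B-splines.** Subtract multiples of $(1-(t-l)^2)_+$, $l\in\mathbb Z$, from a univariate B-spline so that it vanishes at all integers. What remains is a finite sum of polynomials on unit intervals, each vanishing at both endpoints. Each of these is a difference of two nonnegative polynomials of the same kind.

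Taking tensor products, the function $\phi$ in (T2) is a finite linear combination of functions
$$\psi(Tx-x_0),\qquad\psi\text{ a bubble},\quad T\text{ diagonal with entries in }\{1,\tfrac12\}.\tag{3.2}$$
Diagonal affine changes of the input do not increase the cost. Hence, with a larger fixed cube $Q^*$, for every integer $m\ge0$ and every cube $X$ there is $\phi_m$ in the $L_p(X)$-closure of $\Sigma_{Cm}$ with
$$|\phi-\phi_m|\le C(1+m)^{-\gamma}\mathbf 1_{Q^*}\quad\text{on }X.\tag{3.3}$$
Here $\phi_0=0$. Passing to closures does not change approximation errors.

## 4. Proof of Theorem 1

**Lemma 10.** Let $\theta>1$ and $0\le\beta<\min(\alpha,\gamma)$. Suppose that $f=\sum_{k\ge0}f_k$ almost everywhere, and that for all real $n>0$
$$E_n(f_k)\lesssim b_k\,\theta^{-k\alpha}\min\big\{(\theta^k/n)^\beta,\ (\theta^k/n)^\gamma\big\}.\tag{4.1}$$
If $\alpha<\gamma$, then $\|f\|_{\mathcal A^\alpha_q}\lesssim\|b\|_{\ell_q}$. If $\alpha>\gamma$, then $\|f\|_{\mathcal A^\gamma_\infty}\lesssim\|b\|_{\ell_\infty}$.

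*Proof.* Taking $n=1/2$ gives $\|f_k\|_p\lesssim b_k\theta^{-k(\alpha-\beta)}$. So the series converges in $L_p$, and $\|f\|_p\lesssim\|b\|_{\ell_\infty}$.

Put $\mu=\min(1,p)$. Placing networks in parallel gives, for every summable positive sequence $(n_k)$,
$$E_{C\sum n_k}(f)^\mu\le\sum_kE_{n_k}(f_k)^\mu.$$

Suppose $\alpha<\gamma$. Choose $\epsilon>0$ so small that
$$\delta=\min\{\alpha-(1+\epsilon)\beta,\ (1-\epsilon)\gamma-\alpha\}>0.$$
Given $\ell\ge0$, take $n_k=\theta^{\ell-\epsilon|k-\ell|}$. In (4.1), use the exponent $\beta$ for $k\ge\ell$ and the exponent $\gamma$ for $k<\ell$. This gives
$$\big(\theta^{\ell\alpha}E_{C\theta^\ell}(f)\big)^\mu\lesssim\sum_kb_k^\mu\,\theta^{-\delta\mu|k-\ell|}.$$
Convolution with a geometrically decaying sequence is bounded on $\ell_{q/\mu}$. The first claim follows.

Suppose $\alpha>\gamma$. Take $n_k=n\theta^{-\epsilon k}$, where $(1+\epsilon)\gamma<\alpha$. Then
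$$E_{n_k}(f_k)\lesssim b_kn^{-\gamma}\theta^{-k(\alpha-(1+\epsilon)\gamma)},$$
and we sum over $k$. ∎

**Proof of (a) and (c).** If $\sigma>p$, then $B^s_{\sigma,q}\hookrightarrow B^s_{p,q}$. So assume $\sigma\le p$, and put $\beta=1/\sigma-1/p\in[0,\alpha)$. Expand $f$ by (T2) with $s=\alpha d$.

In case (a) we have $\beta<\gamma$. We may assume this in case (c) as well. Indeed, if $\beta\ge\gamma$, choose $\beta'\in(0,\gamma)$ with $\alpha'=\alpha-\beta+\beta'>\gamma$, and put $1/\sigma'=\beta'+1/p$. Replacing $(\alpha,\sigma)$ by $(\alpha',\sigma')$ does not increase any $b_k$, because $\alpha'-1/\sigma'=\alpha-1/\sigma$ and $\sigma'\ge\sigma$.

Fix $k$ and $n>0$. Write $M=2^{kd}$ and $a=a_k$, which we may assume is nonzero. If $\beta>0$, put
$$u_j=\frac{|a_j|^\sigma}{\|a\|_\sigma^\sigma},\qquad m_j=\lfloor nu_j+n/M\rfloor.$$
If $\beta=0$, put $m_j=\lfloor n/M\rfloor$. In both cases $\sum_jm_j\lesssim n$.

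Replace the $j$-th B-spline of $f_k$ by $\phi_{m_j}(2^kx-j)$. By (3.3), the supports of the errors have bounded overlap. Hence
$$E_{Cn}(f_k)\lesssim M^{-1/p}\,\big\|\big(a_j(1+m_j)^{-\gamma}\big)_j\big\|_{\ell_p}.$$
When $\beta>0$, we have $1+m_j\ge\max(nu_j,1,n/M)$, and therefore
$$|a_j|(1+m_j)^{-\gamma}\le\|a\|_\sigma\,u_j^{1/p}\,n^{-\beta}\max(1,n/M)^{\beta-\gamma}.$$
Since $\sum_ju_j=1$ and $M^{-1/p}\|a\|_\sigma=b_kM^{\beta-\alpha}$, we obtain
$$E_{Cn}(f_k)\lesssim b_kM^{-\alpha}\min\{(M/n)^\beta,(M/n)^\gamma\}.$$
When $\beta=0$ this bound is immediate. It is (4.1) with $\theta=2^d$, so Lemma 10 applies. The same proof works with $\gamma_{L-1}$ in the excluded cases.

**Proof of (b).** Here the numbers $c_{k,j}=2^{-kd/p}|a_{k,j}|$ satisfy $\|c\|_{\ell_\sigma}\lesssim\|f\|_{B^{\alpha d}_{\sigma,\sigma}}$.

We need an observation of Temlyakov [Te]. For every finite set $\Lambda$ of pairs $(k,j)$,
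$$\Big\|\sum_{(k,j)\in\Lambda}2^{kd/p}\,\mathbf 1_{Q^*}(2^k\cdot-j)\Big\|_p\lesssim(\#\Lambda)^{1/p}.\tag{4.2}$$
To see this, note that at each point only $O(1)$ terms of each level are nonzero. So the sum is at most a constant times its largest term. Its $p$-th power is then at most a constant times the sum of the $p$-th powers, and integration gives (4.2).

Order the nonzero coefficients as $c_1^*\ge c_2^*\ge\cdots$. Let $F_i$ be the part of the B-spline series whose coefficients have ranks in $[2^i,2^{i+1})$. Then $f=\sum_iF_i$ almost everywhere. By monotonicity, $b_i'=2^{i/\sigma}c^*_{2^i}$ satisfies $\|b'\|_{\ell_\sigma}\lesssim\|c\|_{\ell_\sigma}$.

Use (3.3) with $m=\lfloor n/2^i\rfloor$ for every B-spline in $F_i$. By (4.2),
$$E_{Cn}(F_i)\lesssim c^*_{2^i}\,2^{i/p}(1+m)^{-\gamma}\le b_i'\,2^{-i\alpha}\min\{1,(2^i/n)^\gamma\}.$$
Apply Lemma 10 with $\theta=2$ and $\beta=0$.

**Proof of (d).** The upper bound is Proposition 7(1).

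On an interval of length $h$, the $L_p$-distance from $t^{D+1}$ to the polynomials of degree at most $D$ equals $ch^{D+1+1/p}$, with $c>0$. By convexity, a partition of $(0,1)$ into $N$ intervals therefore gives error at least $cN^{-(D+1)}$. By (T1), this applies with $N\le Cn^\nu$ on every line parallel to the first axis. Integrating over these lines gives $E_n(x_1^{D+1})\gtrsim n^{-\gamma}$. Finally, polynomials belong to every Besov space on $\Omega$.

**Proof of (e).** This is a form of the failure of localization for shallow networks [CLM].

Take a nonzero smooth $\psi$ supported in the unit ball $B$, and let $x_0$ be the centre of $\Omega$. The functions $\delta^{-d/p}\psi((x-x_0)/\delta)$ are bounded in $B^{\alpha d}_{\sigma,\sigma}$ as $\delta\to0$.

Suppose the embedding holds. After rescaling, there is a fixed $N$ with the following property. On arbitrarily large cubes $X$ centred at 0, some sum of ridge functions $g=\sum_{i=1}^Ng_i(w_i\cdot x)$ satisfies
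$$\|\psi-g\|_{L_p(X)}\le\tfrac12\|\psi\|_p.$$
In particular $\|g\|_{L_p(X)}\le C$ and $\|g\|_{L_p(B)}\ge c>0$.

Fix $M\in\mathbb N$. Choose $h_i\perp w_i$ with $|h_i|=(4M)^i$. Let $A_i$ be the average of the translations by $h_i,2h_i,\dots,Mh_i$. Then $\prod_i(\mathrm{Id}-A_i)g=0$. So $g$ is a signed sum of the functions $\prod_{i\in I}A_ig$ over the nonempty sets $I\subset\{1,\dots,N\}$.

For each $I$, the $M^{|I|}$ translates of $B$ that occur are disjoint. They lie in $X$ once $X$ is large in terms of $M$ and $N$. Use Jensen's inequality if $p\ge1$, and subadditivity of $t^p$ if $p<1$. This gives
$$\|g\|_{L_p(B)}\le C_NM^{-\min(1,1/p)}\|g\|_{L_p(X)}.$$
For large $M$ this is a contradiction. ∎

## 5. Sharing neurons

In this section we count neurons. The next lemma produces $H^{2d}$ copies of a network, with independent coefficients, at the price of only $H^d$ copies. The depth does not change.

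**Lemma 11.** Let $d\ge2$. Let $g$ be a standard network of depth $L\ge4$ whose first-layer directions lie in a fixed finite set $\mathcal W\subset\mathbb Z^d$. Fix an integer $R\ge3$ with $R>\|w\|_1$ for all $w\in\mathcal W$.

Let $H\in\mathbb N$, and let $a_j\ge0$ for $j\in\{0,\dots,H^2-1\}^d$. Put $U=\bigcup_j(Q+Rj)$, and let $X\supset U$ be a closed cube of side $O(H^2)$.

Then there are networks $G_K$ of depth $L$ with $O(mH^d)$ neurons such that:

- for all large $K$, we have $G_K(x)=a_j\,g(x-Rj)$ on each cube $Q+Rj$;
- as $K\to\infty$, $G_K\to0$ pointwise and boundedly on $X\setminus U$.

*Proof.* Write $g$ in the form (3.1).

*Layer 1.* Consider a first-layer neuron $\varrho(\lambda w\cdot x+b)$ of $g$. The closed intervals $w\cdot Q+Rl$, for integers $|l|\le\|w\|_1H^2$, are pairwise disjoint. On the $l$-th interval prescribe
$$h(u)=\varrho(\lambda(u-Rl)+b).$$
On each interval this is a polynomial of degree at most $r$, plus at most one multiple of a translate of $\varrho$.

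Any $r+1$ distinct translates of $u^r$ span the polynomials of degree at most $r$. So $r+1$ knots placed before each interval suffice to switch to the next prescribed polynomial. Hence $h$ can be realized as a combination of $O(H^2)$ translates of $\varrho$. Because $w\cdot j$ is an integer,
$$h(w\cdot x)=\varrho(\lambda w\cdot(x-Rj)+b)\qquad\text{on }Q+Rj.$$
Doing this for each neuron, we get a vector $Y(x)$ with $Y(x)=y^1(x-Rj)$ on every $Q+Rj$. It depends linearly on $O(mH^2)$ first-layer neurons.

We also need penalty functions. Let $\xi$ be a B-spline of degree $r$ with equally spaced knots, positive on $(0,2)$ and zero elsewhere. Add $O(H^2)$ neurons whose span contains all $\xi(x_i-l)$ with $l\in\mathbb Z$ and $|l|\le CH^2$.

Let $\prod_iC_i$ be a product set in which each $C_i$ is a union of intervals $[Rl,Rl+1]$. Sum those $\xi(x_i-l)$ for which $(l,l+2)$ misses $C_i$. The gaps of $C_i$ have integer endpoints and length at least 2. So this sum is nonnegative, and in $X$ it vanishes exactly on $\prod_iC_i$.

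Write $j=j'+Hj''$ with $j',j''\in\{0,\dots,H-1\}^d$. The union of the cubes with a given $j'$ is a product set of this kind. So is the union of the cubes with a given $j''$. Call the corresponding penalties $\pi'_{j'}$ and $\pi''_{j''}$.

*Layer 2.* For each $j'$, compute
$$z_{j'}=\varrho(T_2Y-K\pi'_{j'}).$$
Carry the $H^d$ values $\pi''_{j''}$ by identity neurons.

*Layer 3.* Put $t_j=a_j^{1/r^{L-3}}$. For each $j''$, compute
$$z'_{j''}=\varrho\Big(\sum_{j'}t_{j'+Hj''}\,T_3z_{j'}-K\pi''_{j''}\Big).$$
Feed $\sum_{j''}z'_{j''}$ into the rest of $g$, in place of $y^3$.

*Verification.* Let $x\in Q+Rj$ and let $K$ be large. In layer 2 only the block $j'$ can be nonzero, and it equals $y^2(x-Rj)$. In layer 3 only the block $j''$ can be nonzero, and it equals $t_j^r\,y^3(x-Rj)$. By the homogeneity of (3.1), the output is
$$t_j^{\,r^{L-3}}g(x-Rj)=a_j\,g(x-Rj).$$
At a point of $X\setminus U$, all blocks eventually vanish. They are bounded on $X$ uniformly in $K$. The number of neurons is $O(mH^2+mH^d)$, which is $O(mH^d)$ because $d\ge2$. ∎

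**Proof of Theorem 2.** We may assume $\sigma=p$. Expand $f$ by (T2) with $s=\alpha d/2$.

Use (3.2), and split the indices $j$ by their residue modulo $2R$ and by the sign of the coefficient. This writes $f_k$ as a combination of $O(1)$ functions. After a diagonal affine change of variables, each has the form
$$F(x)=\sum_{j\in\{0,\dots,H^2-1\}^d}a_j\,\psi(x-Rj),\qquad a_j\ge0,\quad H\asymp2^{k/2}.$$
Here $\psi=\mathbf 1_QP$ is one of finitely many bubbles. The image of $\Omega$ lies in a cube $X$ of side $O(H^2)$.

If $p<\infty$, apply Lemma 11 to the network of Proposition 7(1). This approximates $F$ in $L_p(X)$ within $Cm^{-\gamma}\|a\|_{\ell_p}$, using $O(mH^d)$ neurons.

If $p=\infty$, normalize so that $\max_ja_j=1$. The functions $y$ and $V_i$ of Proposition 7(2) are outputs of standard networks of depth $L-1\ge4$. Apply Lemma 11 to $y$ with coefficients $a_j$, and to each $V_i$ with coefficients $a_j^{1/J}$. For large $K$ this gives affine functions $\tilde y,\tilde V_i$ of hidden layer $L-2$ such that
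$$F=\eta\Big(\tilde y+\sum_ic_i\tilde V_i^J\Big),\qquad|\tilde V_i|\le1\qquad\text{on }U.$$
The set $U$ is itself a product set, so the first layer supplies a penalty $\pi$ with zero set $U$. As in Proposition 9, Lemma 8 provides the last hidden layer. The error is again $O(m^{-\gamma})$, with $O(mH^d)$ neurons.

In both cases, scaling back gives
$$E_{Cm2^{kd/2}}(f_k)\lesssim m^{-\gamma}\,2^{-ks}b_k\qquad(m\ge1).$$
Also $\|f_k\|_p\lesssim2^{-ks}b_k$. Thus (4.1) holds with $\theta=2^{d/2}$ and $\beta=0$. Apply Lemma 10. ∎

**Proof of Corollary 3.** The upper bounds follow from Theorems 1 and 2. At the threshold, decrease $s$ slightly. The bound $e_n\gtrsim n^{-\gamma}$ is Theorem 1(d). For the other lower bound we use the standard counting argument; compare [Ya, Si].

Put $N=n$ in the weight model and $N=n^2$ in the neuron model. After unused neurons are deleted, $\Sigma_n$ is covered by $N^{O(N)}$ architectures with $O(N)$ parameters each. By (T4) and Sauer's lemma, $\Sigma_n$ produces at most $\exp(CN\log N\log M)$ sign patterns on any $M\ge2$ points.

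Let $M=h^{-d}$ with $1/h\in\mathbb N$. Take $\psi\in C_c^\infty(\Omega)$ equal to 1 on a cube $Q_0$. The $2^M$ functions
$$f_\epsilon(x)=h^s\sum_j\epsilon_j\,\psi(x/h-j),\qquad\epsilon_j=\pm1,$$
are uniformly bounded in $B^s_{\sigma,q}$.

Suppose that each $f_\epsilon$ lies within $ch^s$ of some $g_\epsilon\in\Sigma_n$, where $c$ is small. If $g_\epsilon$ has the wrong sign at $h(j+y)$ with $y\in Q_0$, the error there is at least $h^s$. Average over $y$ and $\epsilon$, and use Markov's inequality. We find $y\in Q_0$ such that, for at least half of all $\epsilon$, at most $M/4$ of these signs are wrong.

A Hamming ball of radius $M/4$ contains at most $2^Me^{-M/8}$ points. So at least $e^{M/8}/2$ sign patterns occur. This is impossible for $M\asymp N\log^3N$ and large $N$. Hence $e_n\gtrsim(N\log^3N)^{-s/d}$. ∎

## 6. Proof of Theorem 4

### Reduction to lines

Let $f_{i,x'}$ denote the restriction of $f$ to the line in direction $e_i$ whose other coordinates are $x'$. For $\sigma<\infty$ we claim that
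$$\|f\|_{B^s_{\sigma,\sigma}}^\sigma\lesssim\sum_{i=1}^d\int_{(0,1)^{d-1}}\|f_{i,x'}\|_{B^s_{\sigma,\sigma}(0,1)}^\sigma\,dx'.\tag{6.1}$$

Fix $\kappa>s$ and $h\in\mathbb R^d$, and let $S_i$ be translation by $h_ie_i$. Then
$$\Delta_h=\sum_{i=1}^dS_1\cdots S_{i-1}\,\Delta_{h_ie_i}.$$
Raise this identity to the power $d\kappa$. Each resulting term contains $\Delta_{h_ie_i}^\kappa$ for some $i$.

All evaluation points lie in the box with opposite corners $x$ and $x+d\kappa h$. This box is contained in $\Omega$ whenever those two corners are. Hence
$$\omega_{d\kappa}(f,t)_\sigma^\sigma\lesssim\sum_i\int\omega_\kappa(f_{i,x'},t)_\sigma^\sigma\,dx'.$$
Take $t=2^{-k}$, multiply by $2^{ks\sigma}$, and sum over $k$. This proves (6.1).

### Sufficiency

Given $f\in\mathcal A^\alpha_q$, choose $g_k\in\Sigma_{2^k}$ for $k\ge-1$, with $g_{-1}=0$. Choose them so that $\epsilon_k=\|f-g_k\|_p$ satisfies $\|(2^{k\alpha}\epsilon_k)\|_{\ell_q}\lesssim\|f\|_{\mathcal A^\alpha_q}$.

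First let $1/\sigma=s+1/p$ with $p<\infty$. By (T1) and (T3), for almost every line,
$$\|f_{i,x'}\|_{B^s_{\sigma,\sigma}(0,1)}^\sigma\lesssim\sum_{k\ge-1}2^{k\nu s\sigma}\,\|(f-g_k)_{i,x'}\|_p^\sigma.$$
Integrate over $x'$, and use (6.1) and Jensen's inequality, noting that $\sigma<p$. We obtain $\|f\|_{B^s_{\sigma,\sigma}}^\sigma\lesssim\sum_k(2^{k\nu s}\epsilon_k)^\sigma$. Thus
$$\mathcal A^{\nu s}_\sigma\hookrightarrow B^s_{\sigma,\sigma}.\tag{6.2}$$

Now let $1/\sigma>s+1/p$. If $p=\infty$, replace it by a large finite value, which only enlarges $\mathcal A^\alpha_q$. Put $s_1=1/\sigma-1/p>s$, and fix $\kappa>s_1$.

For $g\in\Sigma_n$ we have $\|g\|_{\mathcal A^{\nu s_1}_\sigma}\lesssim n^{\nu s_1}\|g\|_p$. So (6.2), applied with $s_1$, gives
$$\omega_\kappa(g,t)_\sigma\lesssim(tn^\nu)^{s_1}\|g\|_p\qquad(0<t\le1).$$
Write $f=(f-g_\ell)+\sum_{k=0}^\ell(g_k-g_{k-1})$, and put $\mu=\min(1,\sigma)$. Then
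$$\big(2^{\ell\nu s}\,\omega_\kappa(f,2^{-\ell\nu})_\sigma\big)^\mu\lesssim\sum_{k=-1}^{\ell}2^{-(\ell-k)\nu(s_1-s)\mu}\,\big(2^{k\nu s}\epsilon_k\big)^\mu.$$
The convolution bound used in Lemma 10 gives $\mathcal A^{\nu s}_\tau\hookrightarrow B^s_{\sigma,\tau}$ for every $\tau$.

In both cases we finish with the elementary embedding $\mathcal A^\alpha_q\hookrightarrow\mathcal A^{\nu s}_\tau$. It holds if $\alpha>\nu s$, or if $\alpha=\nu s$ and $q\le\tau$.

### Necessity

Assume that $\mathcal A^\alpha_q\hookrightarrow B^s_{\sigma,\tau}$, and fix $\kappa>\max(s,1)$.

*The condition on $\sigma$.* By Lemma 6 with $m=1$, the hat function
$$u_\delta(x)=(1-|x_1-\tfrac12|/\delta)_+$$
lies in the closure of $\Sigma_C$. So $\|u_\delta\|_{\mathcal A^\alpha_q}\lesssim\delta^{1/p}$. On the support of $u_\delta$ we have $\Delta^\kappa_{2\delta e_1}u_\delta=\pm u_\delta$. So $\|u_\delta\|_{B^s_{\sigma,\tau}}\gtrsim\delta^{1/\sigma-s}$. Letting $\delta\to0$ gives $1/\sigma\ge s+1/p$.

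*The condition $\alpha\ge\nu s$.* Let $Z_j(x)=\operatorname{dist}(2^jx_1,\mathbb Z)$. On $[0,1]$, the function $2Z_j$ is the $(j+1)$-fold iterate of the tent map. It is therefore a $\nu$-chain with $m\asymp2^{j/\nu}$. By Lemma 6, $Z_j$ lies in the closure of $\Sigma_{C2^{j/\nu}}$.

For $h=2^{-j-1}$ we have
$$\Delta^\kappa_{he_1}Z_j=(-2)^\kappa\big(Z_j-\tfrac14\big).\tag{6.3}$$
Hence, for large $j$,
$$2^{js}\lesssim\|Z_j\|_{B^s_{\sigma,\tau}}\lesssim\|Z_j\|_{\mathcal A^\alpha_q}\lesssim2^{j\alpha/\nu}.$$
So $\alpha\ge\nu s$.

*The endpoint $\alpha=\nu s$.* For a large fixed integer $A$, put
$$f_N=\sum_{i=1}^N2^{-Ais}Z_{Ai}.$$
Truncating the sum shows that $E_{C2^{Ai/\nu}}(f_N)\lesssim2^{-Ais}$, and that this error vanishes for $i\ge N$. Thus $\|f_N\|_{\mathcal A^{\nu s}_q}\lesssim N^{1/q}$.

Fix $i\le N$, and apply $\Delta^\kappa_{he_1}$ to $f_N$ with $h=2^{-Ai-1}$. The terms with index $l>i$ vanish by periodicity. By (6.3), the term with index $i$ has $L_\sigma$ quasi-norm at least $c\,2^{-Ais}$.

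For $l<i$, the function $\Delta^\kappa_{he_1}Z_{Al}$ is $O(2^{Al}h)$. It is supported near the kinks of $Z_{Al}$, on a set of measure $O(2^{Al}h)$. Since $s\le1/\sigma$, the term with index $l$ has quasi-norm at most
$$C\,2^{-Als}\,2^{-A(i-l)(1+1/\sigma)}\le C\,2^{-Ais}\,2^{-A(i-l)}.$$
The constants $c$ and $C$ do not depend on $A$. For large $A$ we therefore get
$$\omega_\kappa(f_N,2^{-Ai-1})_\sigma\gtrsim2^{-Ais}\qquad(1\le i\le N).$$
Thus $N^{1/\tau}\lesssim\|f_N\|_{B^s_{\sigma,\tau}}\lesssim N^{1/q}$ for all $N$. This forces $q\le\tau$. ∎
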